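\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Monotonicity formulas for minimal connections]
{A short proof of the monotonicity formulas for minimal connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
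\keywords{monotonicity formula, minimal connections, stress-energy tensor}
\subjclass[2020]{53C07, 58E15}

\begin{abstract}
Kawai gave monotonicity formulas for three versions of the ``mirror'' volume
of a 2-form satisfying a conservation law.

(1) We derive them from the divergence theorem and one pointwise lemma, with a
single exception. The proof removes the curvature assumptions, the error term
and the analyticity assumption from his theorem.

(2) The exception is the formula for the normalized volume in dimension three.
We show that it is false as stated.

(3) We show that this formula does hold for minimal connections in dimension
three, again with no curvature assumption and no error term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth 2-form $\beta$ on an oriented Riemannian manifold $(X,g)$ of
dimension $n\geq 2$. Write $\beta^\sharp$ for the skew-symmetric endomorphism
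with $g(\beta^\sharp u_1,u_2)=\beta(u_1,u_2)$, and put
\[
G_\beta=\id-\beta^\sharp\circ\beta^\sharp,\qquad
v=v_g(\beta)=\sqrt{\det(\id+\beta^\sharp)}=(\det G_\beta)^{1/4}.
\]
The integrals of $v$, $v-1$ and $\tr(G_\beta^{-1})v$ are the \textbf{volume},
the \textbf{normalized volume} and the \textbf{modified volume} of $\beta$.
A Hermitian connection on a line bundle, with curvature $\sqrt{-1}\beta$, is
\textbf{minimal} if it is critical for the volume under compactly supported
variations. Set
\begin{equation}\label{eq:TS}
T=v\,G_\beta^{-1},\qquad S=T-\id .
\end{equation}
Then $S$ is the \textbf{stress-energy tensor}, viewed as a symmetric
endomorphism, and $\beta$ satisfies a \textbf{conservation law} if $\Div S=0$,
or equivalently $\Div T=0$. These definitions are taken from Kawai
\cite{Kaw23}, who shows that the curvature of a minimal connection satisfies a
conservation law \cite[Theorem 1.3]{Kaw23}.

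Stress-energy tensors entered the theory of harmonic maps with Baird and Eells
\cite{BE81}. Pairing such a tensor with the radial vector field is a classical
source of monotonicity formulas; see Price \cite{Pri83} and Karcher and Wood
\cite{KW84}. The treatments closest to ours are those of Dong and Wei
\cite{DW11} and Afuni \cite{Afu15}, for energy densities depending only on the
norm of a form.

\subsection*{Motivation}
The main theorem of \cite{Kaw23} is meant as a first step towards a compactness
theory for minimal connections. Its proof uses a Laplace-type operator
$\Delta_\beta$, an integration by parts formula and a two-parameter family of
cutoff functions. For the normalized volume it also uses the Taylor expansion
of the volume of geodesic balls and the volume comparison theorem. In dimension
two it uses a formula for $\Div S$ and real analyticity. Our aim is a proof
that needs none of these.

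\subsection*{Main Results}

\begin{theorem}\label{thm:main}
Fix $p\in X$ and any $0<r_p<\mathrm{inj}_g(p)$. There is a constant $a\geq 0$,
depending only on $g$, $p$ and $r_p$, with the following property. If $\beta$
satisfies a conservation law, then
\begin{equation}\label{eq:mono}
\rho\longmapsto\frac{e^{a\rho^2}}{\rho}\int_{B_\rho(p)}f\,\vol_g
\end{equation}
is non-decreasing on $(0,r_p]$ in each of these cases:
\begin{enumerate}
\item $n$ is arbitrary and $f=\tr(G_\beta^{-1})v$;
\item $n$ is odd and $f=v$;
\item $n\geq5$ is odd and $f=v-1$;
\item $n=2$ and $f=v$ or $f=v-1$.
\end{enumerate}
When $g$ is flat, $a=0$ works.
\end{theorem}

Parts (1), (2) and (4) contain the corresponding parts of
\cite[Theorem 1.1]{Kaw23}, where (4) is stated for real analytic $g$ and
$\beta$. Part (3) of that theorem assumes that $n$ is odd and that one of the
following holds:
\begin{enumerate}
\item[(a)] $\mathrm{Scal}_p>0$;
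\item[(b)] $\mathrm{Scal}_p=0$ and
$3|\mathrm{Rm}_p|^2-8|\mathrm{Ric}_p|^2-18(\Delta\mathrm{Scal})_p>0$;
\item[(c)] $\mathrm{Ric}\geq0$.
\end{enumerate}
It asserts that, for some $a$ and $r_p$ independent of $\beta$, the function
\begin{equation}\label{eq:old}
\frac{e^{a\rho^2}}{\rho}\int_{B_\rho(p)}(v-1)\vol_g+2a\Theta(\rho),
\qquad
\Theta(\rho)=\omega_n\int_0^\rho e^{a\zeta^2}\zeta^n\,d\zeta,
\end{equation}
is non-decreasing on $(0,r_p]$. Here $\omega_n$ is the volume of the Euclidean
unit ball. Since $\Theta$ increases, Theorem \ref{thm:main} (3) implies this
for $n\geq 5$.

We do not prove the one remaining case, part (3) with $n=3$, because it is
false. The argument in \cite{Kaw23} rests on the inequality
$\tr(G_\beta^{-1})\geq1+(n-1)/v$ of \cite[Lemma 4.12]{Kaw23}, whereas
$\tr(G_\beta^{-1})=1+2/v^2$ for $n=3$. The conclusion fails as well.

\begin{theorem}\label{thm:counter}
Let $(X,p)$ be either
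\begin{enumerate}
\item Euclidean $\rl^3$ with its origin, or
\item a sufficiently small geodesic ball, with its center, in an arbitrary
oriented Riemannian $3$-manifold.
\end{enumerate}
For every $a\geq0$ and $r_p>0$ there is a smooth closed 2-form on $X$ which
satisfies a conservation law and for which \eqref{eq:old} has negative
derivative at some point of $(0,r_p)$.
\end{theorem}

Thus the assertion fails for $n=3$ under each of (a), (b) and (c), and every
case of \cite[Theorem 1.1]{Kaw23} is either proved or refuted here. For minimal
connections the exceptional case can be recovered.

\begin{theorem}\label{thm:min}
Let $n=3$ and $p\in X$. There are $0<r_p<\mathrm{inj}_g(p)$ and $a\geq0$ such
that \eqref{eq:mono}, with $f=v-1$, is non-decreasing on $(0,r_p]$ for every
minimal connection. On Euclidean $\rl^3$ this holds with $a=0$ and any $r_p$.
\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. The function
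\eqref{eq:mono} is non-decreasing whenever some divergence-free symmetric
tensor $A$ satisfies
\[
\|A\|\leq f\leq\tr A .
\]
This is the classical argument, as in \cite{DW11,Afu15}, and it remains only to
choose $A$. The key observation is the bound $\|S\|\leq v-1$. It lets us take
$A=S$ for the normalized volume, so that the error caused by curvature is
controlled by the normalized volume itself. In \cite{Kaw23} the volume of the
ball is subtracted after this error has been estimated, which is the origin of
(a), (b), (c) and $\Theta$.

\subsection*{Organization of this paper}
Section \ref{sec:vol} gives the pointwise lemma and Section \ref{sec:set} the
integral estimate. Theorem \ref{thm:main} is read off from them in Section
\ref{sec:mono}, and its proof uses nothing that comes later. Section
\ref{sec:three} proves Theorems \ref{thm:min} and \ref{thm:counter} (1).
Appendix \ref{sec:app} proves Theorem \ref{thm:counter} (2).

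\subsection{Notation}
The Levi-Civita connection is $D$, and $\|\cdot\|$ applied to an endomorphism
is the operator norm. For a symmetric endomorphism field $A$ we put
$\Div A=\sum_i(D_{e_i}A)e_i$, where $\{e_i\}$ is an orthonormal frame. We write
$r$ for the distance from $p$, $B_\rho=B_\rho(p)$ for the geodesic ball, and
$\nu=\partial/\partial r$. Volume and area elements are omitted from integrals.

\section{The (normalized) volume functional}\label{sec:vol}

\begin{lemma}\label{lem:alg}
For any 2-form $\beta$, the tensors in \eqref{eq:TS} have the following
properties.
\begin{enumerate}
\item The eigenvalues of $T$ lie in $[v^{-1},v]$, and $\|S\|\leq v-1$.
\item If $n$ is odd, then $\tr T\geq v$.
\item If $n\geq5$ is odd, then $\tr S\geq v-1$.
\item If $n=2$, then $T=v^{-1}\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. By the normal form of a skew-symmetric matrix, the
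eigenvalues of $G_\beta$ are numbers $\mu_1,\dots,\mu_m\geq1$, each taken
twice, together with $1$ if $n$ is odd. Hence $v^2=\mu_1\cdots\mu_m$, and the
eigenvalues of $T$ are the $v/\mu_j$, each taken twice, together with $v$ if
$n$ is odd. This gives (2) and (4). It gives (1) because $1\leq\mu_j\leq v^2$
and $1-v^{-1}\leq v-1$.

If $m\geq2$, then $\prod_j(v/\mu_j)=v^{m-2}\geq1$, so $\sum_jv/\mu_j\geq m$ by
the arithmetic-geometric mean inequality. For $n=2m+1$ we get
$\tr S\geq v+2m-n=v-1$.
\end{proof}

Part (3) is \cite[Lemma 4.12]{Kaw23} in the range where that lemma is valid.

\section{The stress-energy tensor and a conservation law}\label{sec:set}

Let $Y=r\,\partial/\partial r$. In normal coordinates $Y=x^i\partial_i$, so
$(DY)^k_j=\delta^k_j+\Gamma^k_{ji}x^i$ with $\Gamma^k_{ji}=O(r)$. We may
therefore fix $a\geq0$ such that
\begin{equation}\label{eq:a}
n\|DY-\id\|\leq2ar^2\qquad\text{on }\overline{B}_{r_p},
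\end{equation}
with $a=0$ if $g$ is flat.

\begin{proposition}\label{prop:key}
Let $A$ be a symmetric endomorphism field with $\Div A=0$. For
$0<\rho\leq r_p$,
\begin{equation}\label{eq:div}
\left|\,\rho\int_{\partial B_\rho}\la A\nu,\nu\ra-\int_{B_\rho}\tr A\,\right|
\leq2a\rho^2\int_{B_\rho}\|A\|.
\end{equation}
If $f$ is continuous and $\|A\|\leq f\leq\tr A$ on $\overline{B}_{r_p}$, then
\eqref{eq:mono} is non-decreasing on $(0,r_p]$.
\end{proposition}

\begin{proof}
Since $A$ is symmetric and divergence free, $\Div(AY)=\tr(A\circ DY)$. By
\eqref{eq:a}, this differs from $\tr A$ by at most $2ar^2\|A\|$. The divergence
theorem gives \eqref{eq:div}.

Put $M(\rho)=\int_{B_\rho}f$, so that $M'(\rho)=\int_{\partial B_\rho}f$. By
\eqref{eq:div},
\[
\rho M'\geq\rho\int_{\partial B_\rho}\la A\nu,\nu\ra\geq(1-2a\rho^2)M.
\]
This says exactly that $(e^{a\rho^2}M/\rho)'\geq0$.
\end{proof}

\section{The monotonicity formulas}\label{sec:mono}

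\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $T$ and $S$ are divergence free. We apply Proposition \ref{prop:key},
checking its hypothesis with Lemma \ref{lem:alg}.
\begin{enumerate}
\item Take $A=T$ and $f=\tr T$. As $T$ is positive definite, $\|T\|\leq\tr T$.
\item Take $A=T$ and $f=v$. We have $\|T\|\leq v\leq\tr T$.
\item Take $A=S$ and $f=v-1$. We have $\|S\|\leq v-1\leq\tr S$.
\item Here $0=\Div T=\grad(v^{-1})$, so $v$ is constant on the ball. Take
$A=f\,\id$, where $f$ is the nonnegative constant $v$ or $v-1$. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The same argument allows the weights considered in \cite[Section 4]{Kaw23}.
Suppose that $\varphi\geq0$ and $\Div(T\grad\varphi)\geq0$; in the notation of
that paper, $-\Delta_\beta\varphi\geq0$. Replacing $TY$ by $\varphi TY$
produces the extra term
\[
\int_{B_\rho}\la T\grad\varphi,Y\ra
=\int_{B_\rho}\frac{\rho^2-r^2}{2}\Div(T\grad\varphi)\geq0,
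\]
which has the favorable sign. So (1), (2) and (4) hold with $\varphi f$ in
place of $f$.
\end{remark}

\section{The 3-dimensional case}\label{sec:three}

Let $n=3$. Write $\beta=i(b)\vol_g$ for a vector field $b$, and set $H=b/v$ and
$b_\nu=\la b,\nu\ra$. Then $v^2=1+|b|^2$, $v^{-2}=1-|H|^2$ and
$T=v^{-1}(\id+b^\flat\otimes b)$. In particular,
\begin{equation}\label{eq:S3}
\tr S=v+\frac2v-3,\qquad \la S\nu,\nu\ra=\frac{1+b_\nu^2}{v}-1 .
\end{equation}
Differentiating $T=b^\flat\otimes H+\sqrt{1-|H|^2}\,\id$ gives
\begin{equation}\label{eq:div3}
\Div T=(\Div b)H+(\curl H)\times b .
\end{equation}
The form $\beta$ is closed exactly when $\Div b=0$. The Euler--Lagrange
equation of $\int\sqrt{1+|\beta|^2}$ under the variations $\beta+s\,d\alpha$ is
$d^*(\beta/v)=0$. Hence a minimal connection satisfies
\begin{equation}\label{eq:min}
\Div b=0,\qquad\curl H=0 ,
\end{equation}
and so a conservation law. By \eqref{eq:div3}, the conservation law also holds
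if $\Div b=0$ and $\curl H$ is merely parallel to $b$. This extra freedom
produces the counterexamples.

\subsection{Minimal connections}
By \eqref{eq:min}, $H$ is locally the gradient of a function solving the
equation of maximal spacelike graphs. This reformulation is known in
Born--Infeld theory \cite{Yan00}. We combine it with the following variant of
the Poincar\'e inequality. Put $L=3/(2\sqrt2)>1$.

\begin{lemma}\label{lem:sphere}
Let $u$ be a smooth function on the unit sphere $S^2\subset\rl^3$ with
$\max u-\min u\leq2$ and $|u(x)-u(y)|\leq L|x-y|$. Then there is a constant $c$
such that
\[
|u-c|\leq1,\qquad\int_{S^2}(u-c)^2\leq\int_{S^2}|du|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\int u=0$. Then $2\int u^2\leq\int|du|^2$, since the first
nonzero eigenvalue of $S^2$ is $2$. If $|u|\leq1$, take $c=0$.

Otherwise, after a change of sign, $\max u=u(x_0)=1+c$ with $c>0$, and then
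$|u-c|\leq1$. On the hemisphere centered at $x_0$, the mean of $|x-x_0|$ is
$\int_0^1\sqrt{2-2s}\,ds=1/L$. So the mean of $u$ is at least $c$ on this
hemisphere, and at most $-c$ on the opposite one. Therefore
$\int c^2\leq\int u^2$, and $\int(u-c)^2=\int u^2+\int c^2\leq2\int u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Choose $r_p$ so small that $\|d\exp_p\|\leq L$ on the closed ball of radius
$r_p$, and let $a$ be as in \eqref{eq:a}. On $\overline{B}_{r_p}$ we have
$H=\grad\phi$ for a function $\phi$. Since $|H|<1$, the function
$u(x)=\phi(\exp_p\rho x)/\rho$ satisfies the hypotheses of Lemma
\ref{lem:sphere} for $0<\rho\leq r_p$. With the resulting $c$, put
$t=\phi/\rho-c$. Let $H^\top$ be the part of $H$ tangent to $\partial B_\rho$,
and let $M(\rho)=\int_{B_\rho}(v-1)$. In normal coordinates
$g_{ij}=\delta_{ij}+O(r^2)$, and $|H|^2=1-v^{-2}\leq2(v-1)$. The lemma
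therefore gives
\begin{equation}\label{eq:poin}
|t|\leq1\ \text{ on }\partial B_\rho,\qquad
\int_{\partial B_\rho}\bigl(t^2-|H^\top|^2\bigr)\leq C\rho^2M'(\rho),
\end{equation}
where $C\geq0$ depends only on $g$, $p$ and $r_p$.

We have $\rho\Div(tb)=\la H,b\ra=v-v^{-1}$, so \eqref{eq:S3} gives
$3(v-1)=\tr S+2\rho\Div(tb)$. Integrating, and using \eqref{eq:div} with
$\|S\|\leq v-1$, we obtain
\begin{equation}\label{eq:3M}
(3-2a\rho^2)M\leq\rho\int_{\partial B_\rho}\bigl(\la S\nu,\nu\ra+2tb_\nu\bigr).
\end{equation}
Now $1+b_\nu^2=v^2(1-|H^\top|^2)$. By \eqref{eq:S3} and the Cauchy--Schwarz
inequality, respectively,
\begin{align*}
\la S\nu,\nu\ra&\leq v-1-|H^\top|^2,\\
tb_\nu&\leq\sqrt{1+b_\nu^2}-\sqrt{1-t^2}\leq v-\tfrac12|H^\top|^2-1+t^2 .
\end{align*}
So the integrand in \eqref{eq:3M} is at most $3(v-1)+2(t^2-|H^\top|^2)$, and
\eqref{eq:poin} yields $(3-2a\rho^2)M\leq(3+2C\rho^2)\rho M'$. Hence
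$\rho M'\geq(1-2a'\rho^2)M$ with $a'=(a+C)/3$, which is the claim with $a'$ in
place of $a$. On $\rl^3$, any $r_p$ is allowed and $a=C=0$.
\end{proof}

\begin{corollary}\label{cor:vanish}
Let $\beta$ be a 2-form on Euclidean $\rl^n$, with $n$ odd. Assume that it
satisfies a conservation law if $n\geq5$, and that it comes from a minimal
connection if $n=3$. If $\int_{B_\rho}(v-1)=o(\rho)$ as $\rho\to\infty$, then
$\beta=0$.
\end{corollary}

\begin{proof}
The function $\rho^{-1}\int_{B_\rho}(v-1)$ is nonnegative, non-decreasing and
tends to $0$. So $v=1$, which means $\beta=0$.
\end{proof}

This recovers the vanishing theorem \cite[Corollary 1.2]{Kaw23}, except for
general 2-forms satisfying a conservation law on $\rl^3$. We do not decide
whether vanishing holds for those.

\subsection{A counterexample}\label{sec:counter}
We look for smooth vector fields with $|H|<1$ and
\begin{equation}\label{eq:bel}
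\curl H=\frac{H}{\sqrt{1-|H|^2}}=:H+N(H).
\end{equation}
Such a field defines $b=\curl H$ with $H=b/v$. The corresponding $\beta$ is
closed, and it satisfies a conservation law by \eqref{eq:div3}.

Let $\Delta=\curl^2-\grad\Div$ be the Hodge Laplacian on vector fields, and put
$P=\curl+1+\grad\Div$. Then
\begin{equation}\label{eq:P}
(\curl-1)P=\Delta-1 .
\end{equation}
On $\rl^3$, let $\psi(r)=(\sin r)/r$ and $H_*=P(\psi e_3)$. This is the
classical force-free field of Chandrasekhar and Kendall \cite{CK57}. From
$\psi''+2\psi'/r+\psi=0$ we get
\[
\curl H_*=H_*,\qquad \la H_*,\nu\ra=-2\psi'(r)\,x^3/r^2 .
\]
Moreover $H_*(0)=\frac23e_3$, and $H_*$ and all its derivatives are $O(1/r)$ at
infinity. Since $\psi'$ has arbitrarily large zeros, we can fix $R$ so that
\begin{equation}\label{eq:R}
\la H_*,\nu\ra=0\ \text{ on }\partial B_R,\qquad
\gamma:=2\int_{B_R}|H_*|^4-R\int_{\partial B_R}|H_*|^4>0 .
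\end{equation}
Indeed, the boundary term in $\gamma$ is $O(1/R)$.

For the linear equation $\curl H=H$, the quantity $\rho^{-1}\int_{B_\rho}|H|^2$
is non-decreasing; compare \cite{CC15}. For $H_*$ its derivative vanishes at
$\rho=R$. The next lemma shows that the nonlinearity makes the corresponding
derivative negative.

\begin{lemma}\label{lem:crit}
Suppose that, for every large $\lambda$, equation \eqref{eq:bel} for the metric
$\lambda^2g$ has a smooth solution on $X$ which, in normal coordinates of
$\lambda^2g$ at $p$, satisfies
\[
H=\eps H_*+o(\eps^2)\quad\text{uniformly on }\overline{B}_R,
\qquad\text{where }\eps=\lambda^{-1/4}.
\]
Then the conclusion of Theorem \ref{thm:counter} holds for $(X,g,p)$.
\end{lemma}

\begin{proof}
Work first with $\lambda^2g$. Put $z=(v-1)^2/v$ and
$M(\rho)=\int_{B_\rho}(v-1)$. Then \eqref{eq:S3} reads
\[
\tr S=2z-(v-1),\qquad\la S\nu,\nu\ra=z+b_\nu^2/v-(v-1).
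\]
The constant in \eqref{eq:a} for $\lambda^2g$ is $O(\lambda^{-2})$, so
\eqref{eq:div} gives
\[
RM'(R)-M(R)=R\int_{\partial B_R}\Bigl(z+\frac{b_\nu^2}{v}\Bigr)
-2\int_{B_R}z+O(\lambda^{-2}).
\]
On $\overline{B}_R$ the metric tends to the Euclidean one and
$z=\eps^4|H_*|^4/4+o(\eps^4)$. On $\partial B_R$ we have $b_\nu=o(\eps^2)$ by
\eqref{eq:R} and the Gauss lemma. Thus
\[
RM'(R)-M(R)=-\frac{\gamma+o(1)}{4\lambda}.
\]

The form $\lambda^{-2}\beta$ has the same $v$ and $T$ with respect to $g$ as
$\beta$ has with respect to $\lambda^2g$, and the two metrics have the same
Levi-Civita connection. So $\lambda^{-2}\beta$ satisfies a conservation law for
$g$. Its normalized volume on the $g$-ball of radius $\rho$ is
$\lambda^{-3}M(\lambda\rho)$. For any fixed $a$, the derivative of
\eqref{eq:old} at $\rho=R/\lambda$ is therefore
\[
e^{a\rho^2}\left(\frac{RM'(R)-M(R)}{\lambda R^2}+O(\lambda^{-3})\right)
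=-\frac{\gamma+o(1)}{4R^2\lambda^2}.
\]
For large $\lambda$ this is negative, and $R/\lambda<r_p$.
\end{proof}

We construct the solutions by the perturbation method that Guti\'errez
\cite{Gut04} used for the nonlinear Helmholtz equation. It relies on the
following estimate of Kenig, Ruiz and Sogge \cite[Theorem 2.3]{KRS87}, in the
form given in \cite[Theorem 2.1]{EW15}: \emph{convolution with
$e^{\sqrt{-1}|x|}/(4\pi|x|)$ extends from Schwartz functions to a bounded
operator $L^{4/3}(\rl^3)\to L^4(\rl^3)$.}

\begin{proof}[Proof of Theorem \ref{thm:counter} (1)]
Let $K$ be the real part of this operator, acting on each component of a vector
field. It commutes with translations, and $(\Delta-1)K=1$. Recall that
$\Delta+1:W^{k+2,4}\to W^{k,4}$ is an isomorphism \cite[Chapter V]{Ste70}.
Using this for $k=0$ and $k=1$ in the identity $(\Delta+1)KF=F+2KF$, we see
that $K:L^{4/3}\cap W^{1,4}\to W^{3,4}$ is bounded. Hence
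$PK:L^{4/3}\cap W^{1,4}\to W^{1,4}$ is bounded.

The space $W^{1,4}(\rl^3)$ is a Banach algebra of bounded continuous functions,
and a product of three of its elements lies in $L^{4/3}$. Thus the power series
$N(H)=\frac12|H|^2H+\frac38|H|^4H+\cdots$ defines a smooth map from a
neighborhood of $0$ in $W^{1,4}$ to $L^{4/3}\cap W^{1,4}$, vanishing to third
order at $0$. By the inverse function theorem, $\Phi(H)=H-PKN(H)$ is a
diffeomorphism from a small ball about $0$ in $W^{1,4}$ onto a neighborhood of
$0$. For small $\eps$, set
\[
H=\Phi^{-1}(\eps H_*)=\eps H_*+O(\eps^3).
\]
The error estimate holds in $W^{1,4}$, hence uniformly. By \eqref{eq:P}, $H$
solves \eqref{eq:bel}.

All derivatives of $H_*$ lie in $L^4$, so $y\mapsto H_*(\cdot+y)$ is a smooth
map into $W^{1,4}$. Since $\Phi^{-1}$ is smooth and commutes with translations,
the same is true of $y\mapsto H(\cdot+y)$. Evaluating at $0$ shows that $H$ is
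smooth. Every constant multiple of the Euclidean metric is Euclidean in its
normal coordinates, so Lemma \ref{lem:crit} applies.
\end{proof}

\appendix
\section{The counterexample for an arbitrary metric}\label{sec:app}

We prove Theorem \ref{thm:counter} (2) by replacing $K$ with an operator built
from the first term of the Hadamard parametrix \cite[Section 17.4]{Hor85}. The
resulting logarithmic loss is harmless.

Fix a small $\eta>0$. For $k=1,2,3$, let $U_k$ be the $g$-ball of radius
$k\eta$ about $p$; these balls lie in a fixed compact subset of a convex normal
neighborhood. From now on the metric is $\lambda^2g$ with $\lambda$ large, and
constants do not depend on $\lambda$. In normal coordinates at $p$, this metric
is uniformly equivalent to the Euclidean one on $U_3$ and has uniformly bounded
derivatives. Interior Schauder estimates on unit balls are therefore uniform in
$\lambda$.

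\medskip\noindent\emph{Step 1. A right inverse of $\Delta-1$.}
For $x,y\in U_3$ let $d=d(x,y)$, and let $J(x,y)$ be the Jacobian of $\exp_y$
at $\exp_y^{-1}x$. Let $u(x,y):T_yX\to T_xX$ be $J^{-1/2}$ times parallel
transport along the geodesic. It is smooth and independent of $\lambda$, so
$\|\Delta_xu\|\leq C\lambda^{-2}$. Since $\Delta=D^*D+\mathrm{Ric}$, and the
factor $J^{-1/2}$ cancels the radial derivative of $J$, any function $q$
satisfies
\begin{equation}\label{eq:had}
\Delta_x\bigl(q(d)u\bigr)=-\bigl(q''+2q'/d\bigr)u+q\,\Delta_xu
\qquad(x\neq y).
\end{equation}
Take $q(d)=(\cos d)/(4\pi d)$, and let $E$ and $Q$ be the integral operators on
$U_3$ with kernels $qu$ and $q\Delta_xu$. Then $(\Delta-1)E=1+Q$. The diameter
of $U_3$ is at most $6\eta\lambda$, so, with $C$ independent of $\eta$,
\[
\|Q\|_{L^\infty\to L^\infty}\leq C\eta^2,\qquad
\lambda^{-2}\int_{U_3}\frac{dw}{d(x,w)\,d(w,y)}
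\leq\frac{C\eta}{\lambda}\leq\frac{6C\eta^2}{d(x,y)} .
\]
For small $\eta$, now fixed, the series $K=\sum_{j\geq0}E(-Q)^j$ thus defines a
right inverse of $\Delta-1$ on bounded fields, with
\begin{equation}\label{eq:K}
|KF(x)|\leq C\int_{U_3}\frac{|F(y)|}{d(x,y)}\,dy .
\end{equation}

Fix a cutoff $\chi\in C_c^\infty(U_2)$, independent of $\lambda$, with $\chi=1$
on $U_1$. Using coordinate balls, define
\[
\|F\|_s=\sup_{x\in U_2}(1+r(x))^s\,\|F\|_{C^{1,1/2}(B_1(x)\cap U_2)} .
\]
We have $\int_{U_3}d(x,y)^{-1}(1+r(y))^{-3}dy\leq C(\log\lambda)/(1+r(x))$. So
\eqref{eq:K} and the Schauder estimates give
\begin{equation}\label{eq:log}
\|PK(\chi F)\|_1\leq C(\log\lambda)\|F\|_3 .
\end{equation}

\medskip\noindent\emph{Step 2. The linear solution.}
Let $e_3\in T_pX$ be the third coordinate vector. Put
$Z=\psi(r)\,u(\cdot,p)e_3$ and $F_0=(\Delta-1)Z$. By \eqref{eq:had},
$F_0=\psi(r)\Delta_xu(\cdot,p)e_3$, so $F_0$ and its derivatives up to order
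two are $O(\lambda^{-2}(1+r)^{-1})$. By \eqref{eq:K} and the Schauder
estimates, $KF_0=O(\lambda^{-1})$ in $C^{3,1/2}(B_1(x))$, uniformly for
$x\in U_2$. As $1+r\leq C\lambda$, the field $H_0=P(Z-KF_0)$ satisfies
\[
\curl H_0=H_0,\qquad\|H_0\|_1\leq C_0,\qquad
H_0=H_*+O(\lambda^{-1})\ \text{ on }\overline{B}_R .
\]

\medskip\noindent\emph{Step 3. The nonlinear solution.}
Let $\eps=\lambda^{-1/4}$. On the ball $\|H\|_1\leq2C_0\eps$ we have
$\|N(H)-N(\widetilde H)\|_3\leq C\eps^2\|H-\widetilde H\|_1$. Since
$\eps^2\log\lambda\to0$, estimate \eqref{eq:log} shows that
$H\mapsto\eps H_0+PK(\chi N(H))$ is a contraction of this ball for large
$\lambda$. Its fixed point solves \eqref{eq:bel} on $U_1$, and on
$\overline{B}_R$
\[
H=\eps H_*+O(\eps\lambda^{-1}+\eps^3\log\lambda)=\eps H_*+o(\eps^2).
\]

It remains to check smoothness on $U_1$. In terms of $h=H^\flat$, the equations
$\curl H=b$ and $\Div b=0$ have the form
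\[
\partial_kh_j-\partial_jh_k=V_{kj}(x,h),\qquad
\partial_i\bigl(W^i(x,h)\bigr)=0,
\]
where $V$ and $W$ are smooth and $W^{ij}=\partial W^i/\partial h_j$ is positive
definite. Differentiate the second equation in $x^k$ and substitute the first.
In the weak sense,
\[
\partial_i\bigl(W^{ij}\partial_jh_k\bigr)
=-\partial_i\bigl(W^{ij}V_{kj}+W^i_{x^k}\bigr).
\]
Schauder theory for scalar equations in divergence form \cite{GT01} improves
$h\in C^{l,1/2}$ to $h\in C^{l+1,1/2}$ for every $l\geq1$. So $H$ is smooth,
and Lemma \ref{lem:crit} applies with $X=U_1$. \qed

\end{document}
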